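\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\dott}{\,\cdot\,}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A direct computation of Donoghue $m$-functions]{A Direct Computation of Donoghue $m$-Functions for Singular Sturm--Liouville Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau=r^{-1}[-(d/dx)p(d/dx)+q]$ be a Sturm--Liouville expression on $(a,b)$ with at least one limit circle endpoint. Gesztesy, Littlejohn, Nichols, Piorkowski, and Stanfill determined the Donoghue $m$-functions of all its self-adjoint realizations in $L^2((a,b);r\,dx)$. They treated a Dirichlet-type realization first and reached the others through Krein-type resolvent formulas. We give a short proof that needs no resolvent formula. One linear system of order at most two and one use of Green's formula express the Donoghue $m$-function of an arbitrary realization as $-iI$ minus a product of three explicit matrices. The formulas of these authors follow by substitution, in one case with a corrected normalization.
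\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction} \label{s1}

We start from the abstract definition. Suppose that $S$ is a closed symmetric operator with dense domain in a complex Hilbert space $\cH$, that $T$ is a self-adjoint extension of $S$, and that $P$ is the orthogonal projection onto $\cN_i=\ker(S^*-iI)$. The Donoghue $m$-function of $T$ is
\begin{equation} \label{1.1}
M_T^{Do}(z)=\big[zI+(z^2+1)P(T-zI)^{-1}\big]\big|_{\cN_i},\quad z\in\bbC\backslash\bbR.
\end{equation}
In particular, $M_T^{Do}(\pm i)=\pm iI$. This Nevanlinna--Herglotz function is named after \cite{Do65}. If $S$ is completely non-self-adjoint, it carries the full spectral information of $T$, see \cite[Corollary~5.8]{GNWZ19}.

For the minimal operator $S$ of a Sturm--Liouville expression with one or two limit circle endpoints, Gesztesy, Littlejohn, Nichols, Piorkowski, and Stanfill computed \eqref{1.1} for every $T$. This is the main result of \cite{GLNPS}, stated there as Theorems 5.1, 5.2, and 6.1--6.3, and applied to the Jacobi operator in \cite{GPS}. The proof begins with a Dirichlet-type extension. It passes to the other extensions by six Krein-type resolvent formulas, taken from Allan, Kim, Michajlyszyn, Nichols, and Rung \cite{AKMNR20}.

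General extension theory offers other routes. The Donoghue $m$-functions of two extensions are related by a linear fractional transformation, which is derived from Krein's formula in \cite{GMT98}. In the theory of boundary triples \cite{BHS20}, \cite{DM91}, Krein's formula can be written for all extensions at once \cite{AP05}, and $M_T^{Do}$ is a normalized Weyl function of a triple adapted to $T$ (cf.\ the appendix of \cite{BGHN16}). These routes require either a reference extension together with a resolvent formula, or a completion of the boundary conditions of $T$ to a boundary triple.

The proof below works with the boundary conditions of $T$ alone. Formula \eqref{1.1} applies the resolvent only to solutions $f$ of $\tau f=if$. For such $f$,
\begin{equation} \label{1.2}
(z-i)(T-zI)^{-1}f=h-f,
\end{equation}
where $h$ is the square integrable solution of $\tau h=zh$ on which the boundary forms of $T$ take the same values as on $f$. Finding $h$ means solving at most two linear equations, and Green's formula turns $Ph$ into Wronskians. It makes no difference whether the conditions are separated or coupled, or how much they share with the Dirichlet conditions.

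The map $f\mapsto h$ is not new. It is the generalized Cayley transform that underlies the $Q$-functions of Krein and Langer \cite{KL71} and Langer and Textorius \cite{LT77}, and \cite{GLNPS} combines it with Green's formula for the Dirichlet-type extension. The matrix that we invert is the classical characteristic matrix of a boundary value problem \cite{Na67}. The simplification comes from computing $h$ with this matrix for the given extension, after which nothing has to be transferred from one extension to another.

Section \ref{s2} lists the standard facts that we use. Section \ref{s3} proves one formula for all extensions. Sections \ref{s4} and \ref{s5} substitute particular solutions into it and obtain the five theorems of \cite{GLNPS}. One of them, Theorem 5.2, lacks a normalizing factor as printed. We prove the corrected statement, and the example in Section \ref{s6} shows that the correction is necessary. Our references to \cite{GLNPS} are to the arXiv version of July 2021, which we have not compared with the journal version.

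Scalar products $(\dott,\dott)$ are linear in the second argument, and $I$ stands for any identity operator or matrix. The matrix of an operator $M$ in an orthonormal basis $\{v_j\}$ has entries $(v_j,Mv_k)$. Transposes and adjoints are marked by $\top$ and $*$, and $F|_a^b=F(b)-F(a)$.

\section{Some Preliminaries} \label{s2}

\begin{hypothesis} \label{h2.1}
Let $-\infty\leq a<b\leq\infty$. Let $p,q,r$ be real-valued and measurable on $(a,b)$, with $p,r>0$ a.e.\ and $1/p,q,r\in L^1_{loc}((a,b))$. Suppose that
\[
\tau=\frac{1}{r}\bigg[-\frac{d}{dx}p\frac{d}{dx}+q\bigg]
\]
is in the limit circle case at $a$. Put $n=1$ if $\tau$ is in the limit point case at $b$, and $n=2$ otherwise.
\end{hypothesis}

The case where $b$ is the only limit circle endpoint reduces to this one by $x\mapsto-x$. Let $\cH=L^2((a,b);r\,dx)$. The operator $T_{max}$ acts as $\tau$ on all $g\in\cH$ with $g,pg'\in AC_{loc}((a,b))$ and $\tau g\in\cH$. We take $S=T_{min}=T_{max}^*$ in \eqref{1.1} and write
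\[
\cN_z=\ker(T_{max}-zI),\qquad W(f,g)=f\,(pg')-(pf')\,g.
\]

At each limit circle endpoint $d$, fix real-valued $\chi_1,\chi_2\in\dom(T_{max})$ with $W(\chi_1,\chi_2)(d)=1$, and define the generalized boundary values
\[
\wti g(d)=-W(\chi_2,g)(d),\quad \wti g^{\,\prime}(d)=W(\chi_1,g)(d),\quad g\in\dom(T_{max}).
\]
They commute with complex conjugation. If $T_{min}$ is bounded from below, one may take $\chi_1$ and $\chi_2$ to be a nonprincipal and a principal solution near $d$, as in \cite{GLNPS}. We do not assume a lower bound.

The next theorem contains all that we quote. See \cite[Lemmas 2.3, 2.5, 3.2, 4.4, Theorems 4.6, 6.2, 6.4]{EGNT13} or \cite[Ch.~10]{Ze05}.

\begin{theorem} \label{t2.2}
Assume Hypothesis \ref{h2.1}. \\[1mm]
$(i)$ $\dim(\cN_z)=n$ for all $z\in\bbC\backslash\bbR$. \\[1mm]
$(ii)$ For $f,g\in\dom(T_{max})$, the Wronskian $W(f,g)$ has finite limits at $a$ and $b$. The limit is zero at a limit point endpoint, and at a limit circle endpoint $d$,
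\begin{equation} \label{2.1}
W(f,g)(d)=\wti f(d)\wti g^{\,\prime}(d)-\wti f^{\,\prime}(d)\wti g(d).
\end{equation}
Green's formula $(\tau f,g)-(f,\tau g)=W(\ol f,g)|_a^b$ holds. In particular,
\begin{equation} \label{2.2}
(\zeta-z)(f,g)=W(\ol f,g)\big|_a^b,\quad f\in\cN_{\ol\zeta},\; g\in\cN_z.
\end{equation}
$(iii)$ If $n=1$, the self-adjoint extensions of $T_{min}$ are the restrictions $T_\alpha$, $\alpha\in[0,\pi)$, of $T_{max}$ given by
\begin{equation} \label{2.3}
\cos(\alpha)\wti g(a)+\sin(\alpha)\wti g^{\,\prime}(a)=0.
\end{equation}
If $n=2$, they are the restrictions $T_{\alpha,\beta}$, $\alpha,\beta\in[0,\pi)$, given by \eqref{2.3} and
\begin{equation} \label{2.4}
\cos(\beta)\wti g(b)+\sin(\beta)\wti g^{\,\prime}(b)=0,
\end{equation}
and the restrictions $T_{\varphi,R}$, $\varphi\in[0,2\pi)$, $R\in\mathrm{SL}(2,\bbR)$, given by
\begin{equation} \label{2.5}
\begin{pmatrix}\wti g(b)\\ \wti g^{\,\prime}(b)\end{pmatrix}
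=e^{i\varphi}R\begin{pmatrix}\wti g(a)\\ \wti g^{\,\prime}(a)\end{pmatrix}.
\end{equation}
\end{theorem}

\section{Donoghue $m$-functions: Arbitrary Boundary Conditions} \label{s3}

By Theorem \ref{t2.2}\,$(iii)$, the domain of each self-adjoint extension is the kernel of a linear map $U:\dom(T_{max})\to\bbC^n$. Any such map may be used below. For a list $y=(y_1,\dots,y_n)$ of functions, $Uy$ denotes the $n\times n$ matrix with columns $Uy_k$.

\begin{theorem} \label{t3.1}
Assume Hypothesis \ref{h2.1}. Let $T$ be a self-adjoint extension of $T_{min}$ with $\dom(T)=\ker(U)$, and let $z\in\bbC\backslash\bbR$. Let $y=(y_1,\dots,y_n)$ be any basis of $\cN_z$, let $v=(v_1,\dots,v_n)$ be an orthonormal basis of $\cN_i$, and put $\cW_{j,k}=W(\ol{v_j},y_k)|_a^b$. Then $Uy$ is invertible, and the matrix of $M_T^{Do}(z)$ in the basis $v$ is
\begin{equation} \label{3.1}
-iI-\cW\,(Uy)^{-1}\,Uv.
\end{equation}
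\end{theorem}

\begin{proof}
An element of $\cN_z$ annihilated by $U$ lies in $\ker(T-zI)=\{0\}$, so $Uy$ is invertible. Given $f\in\cN_i$, put $c=(Uy)^{-1}Uf$ and $h=\sum_kc_ky_k$. Then $Uh=Uf$, so $h-f\in\dom(T)$, and $(T-zI)(h-f)=(z-i)f$. This is \eqref{1.2}, and hence
\[
M_T^{Do}(z)f=zf+(z+i)P(h-f)=-if+(z+i)Ph.
\]
By \eqref{2.2} with $\zeta=-i$,
\[
(z+i)(v_j,Ph)=(z+i)(v_j,h)=-W(\ol{v_j},h)\big|_a^b=-(\cW c)_j.
\]
Taking $f=v_k$ gives the $k$th column of \eqref{3.1}.
\end{proof}

Formula \eqref{3.1} determines all the Donoghue $m$-functions in question. It remains to write it in the coordinates of \cite{GLNPS}. From now on, $z,\zeta\in\bbC\backslash\bbR$, and we abbreviate $\psi(z,\dott)$ by $\psi(z)$, and similarly for other solutions.

\section{Donoghue $m$-functions: One Limit Circle Endpoint} \label{s4}

\begin{hypothesis} \label{h4.1}
Assume Hypothesis \ref{h2.1} with $n=1$. Let $\psi(z)\in\cN_z$ satisfy $\wti\psi(z,a)=1$, and put $m(z)=\wti\psi^{\,\prime}(z,a)$.
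\end{hypothesis}

The invertibility statement in Theorem \ref{t3.1}, applied to $T_0$, shows that $\psi(z)$ exists and is unique. Thus $\ol{\psi(z)}=\psi(\ol z)$, and \eqref{2.1}, \eqref{2.2} give
\begin{equation} \label{4.1}
(\zeta-z)(\psi(\ol\zeta),\psi(z))=W(\psi(\zeta),\psi(z))\big|_a^b=m(\zeta)-m(z).
\end{equation}
In particular, $\|\psi(i)\|^2=\Im m(i)$.

\begin{theorem} \label{t4.2}
Assume Hypothesis \ref{h4.1}. For $\alpha\in[0,\pi)$,
\begin{equation} \label{4.2}
M_{T_\alpha}^{Do}(z)=\bigg[-i+\frac{m(z)-m(-i)}{\Im m(i)}\cdot
\frac{\cos(\alpha)+\sin(\alpha)m(i)}{\cos(\alpha)+\sin(\alpha)m(z)}\bigg]I,
\end{equation}
and the denominators do not vanish. In particular,
\begin{equation} \label{4.3}
M_{T_0}^{Do}(z)=\bigg[-i+\frac{m(z)-m(-i)}{\Im m(i)}\bigg]I,
\end{equation}
and for $\alpha\in(0,\pi)$,
\begin{equation} \label{4.4}
M_{T_\alpha}^{Do}(z)=M_{T_0}^{Do}(z)+\frac{i-z}{\Im m(i)}\cdot
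\frac{m(z)-m(-i)}{\cot(\alpha)+m(z)}\,(\psi(\ol z),\dott)\,\psi(i)\Big|_{\cN_i}.
\end{equation}
\end{theorem}

\begin{proof}
In Theorem \ref{t3.1}, take $y_1=\psi(z)$ and $v_1=\psi(i)/\|\psi(i)\|$, and let $Ug$ be the left-hand side of \eqref{2.3}. By \eqref{4.1}, $\cW=[m(-i)-m(z)]/\|\psi(i)\|$. This gives \eqref{4.2} and \eqref{4.3}. For $\alpha\neq0$, the last quotient in \eqref{4.2} is, again by \eqref{4.1},
\[
1+\frac{m(i)-m(z)}{\cot(\alpha)+m(z)}=1+\frac{(i-z)(\psi(\ol z),\psi(i))}{\cot(\alpha)+m(z)}.
\]
Since $(\psi(\ol z),\dott)\psi(i)$ acts on $\cN_i$ as the scalar $(\psi(\ol z),\psi(i))$, \eqref{4.4} follows.
\end{proof}

\begin{remark} \label{r4.3}
Equation \eqref{4.3} is \cite[Theorem~5.1]{GLNPS}. Equation \eqref{4.4} is \cite[Theorem~5.2]{GLNPS}, except that the factor $1/\Im m(i)=\|\psi(i)\|^{-2}$ is missing there. It is lost where $P\psi(z)$ is replaced by $(\psi(i),\psi(z))\psi(i)$, although $\psi(i)$ need not be a unit vector. See Example \ref{e6.1}. \hfill$\diamond$
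\end{remark}

\section{Donoghue $m$-functions: Two Limit Circle Endpoints} \label{s5}

\begin{hypothesis} \label{h5.1}
Assume Hypothesis \ref{h2.1} with $n=2$. Let $u_1(z),u_2(z)\in\cN_z$ satisfy $\wti u_1(z,b)=\wti u_2(z,a)=1$ and $\wti u_1(z,a)=\wti u_2(z,b)=0$.
\end{hypothesis}

As before, Theorem \ref{t3.1} applied to $T_{0,0}$ shows that these solutions exist, are unique, and form a basis $u(z)$ of $\cN_z$. Thus $\ol{u_j(z)}=u_j(\ol z)$. Put
\[
L(z)=\begin{pmatrix}
\wti u_1^{\,\prime}(z,b) & \wti u_2^{\,\prime}(z,b)\\[1mm]
-\wti u_1^{\,\prime}(z,a) & -\wti u_2^{\,\prime}(z,a)
\end{pmatrix}.
\]
(Up to sign this is the usual Weyl matrix. It serves only as notation.) By \eqref{2.1} and \eqref{2.2},
\begin{equation} \label{5.1}
(\zeta-z)(u_j(\ol\zeta),u_k(z))=W(u_j(\zeta),u_k(z))\big|_a^b=L_{j,k}(z)-L_{k,j}(\zeta).
\end{equation}
Setting $\zeta=z$ shows that $L(z)^\top=L(z)$. Setting $(\zeta,z)=(-i,i)$ then shows that the Gram matrix of $u(i)$ is the real symmetric matrix $-\Im L(i)$. So an orthonormal basis of $\cN_i$ is
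\begin{equation} \label{5.2}
(v_1,v_2)=(u_1(i),u_2(i))\,C,\qquad
C=\begin{pmatrix}c_1&-\kappa c_2\\0&c_2\end{pmatrix},
\end{equation}
where
\[
\kappa=\frac{\Im\wti u_2^{\,\prime}(i,b)}{\Im\wti u_1^{\,\prime}(i,b)},\quad
c_1=\big[-\Im\wti u_1^{\,\prime}(i,b)\big]^{-1/2},\quad
c_2=\big[\Im\wti u_2^{\,\prime}(i,a)+\kappa\Im\wti u_2^{\,\prime}(i,b)\big]^{-1/2}.
\]
Finally, define
\begin{equation} \label{5.3}
D(z)=L(z)-L(-i)^\top,\qquad W^{Kr}(z)=C^\top D(z),\qquad W^0(z)=C^\top D(z)C.
\end{equation}

\begin{theorem} \label{t5.2}
Assume Hypothesis \ref{h5.1}, and let $v_1,v_2$ be given by \eqref{5.2}. Then the following items $(i)$--$(iii)$, which cover all self-adjoint extensions of $T_{min}$, hold. \\[1mm]
$(i)$ One has
\begin{equation} \label{5.4}
M_{T_{0,0}}^{Do}(z)=-iI-\sum_{j,k=1}^2W^0_{j,k}(z)\,(v_k,\dott)\,v_j\Big|_{\cN_i}.
\end{equation}
$(ii)$ Let $T=T_{\alpha,\beta}$ with $\alpha,\beta\in(0,\pi)$, or $T=T_{\varphi,R}$ with $R_{1,2}\neq0$. Put, respectively,
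\begin{equation} \label{5.5}
\Theta=\begin{pmatrix}\cot(\beta)&0\\0&-\cot(\alpha)\end{pmatrix}
\quad\text{or}\quad
\Theta=\frac{1}{R_{1,2}}\begin{pmatrix}-R_{2,2}&e^{i\varphi}\\e^{-i\varphi}&-R_{1,1}\end{pmatrix}.
\end{equation}
Then $K(z)=[\Theta+L(z)]^\top$ is invertible, and
\begin{equation} \label{5.6}
M_T^{Do}(z)=M_{T_{0,0}}^{Do}(z)+(i-z)\sum_{j,k,\ell=1}^2\big[K(z)^{-1}\big]_{j,k}
W^{Kr}_{\ell,k}(z)\,(u_j(\ol z),\dott)\,v_\ell\Big|_{\cN_i}.
\end{equation}
$(iii)$ Let $T$ be one of the following extensions, and put $w(z)=\xi_1u_1(z)+\xi_2u_2(z)$:
\[
\begin{array}{lll}
T & \xi^\top & \sigma(z)\\ \hline \\[-3mm]
T_{\alpha,0},\ \alpha\in(0,\pi) & (0,1) & -\cot(\alpha)-\wti u_2^{\,\prime}(z,a)\\[1mm]
T_{0,\beta},\ \beta\in(0,\pi) & (1,0) & \cot(\beta)+\wti u_1^{\,\prime}(z,b)\\[1mm]
T_{\varphi,R},\ R_{1,2}=0 & (1,e^{-i\varphi}R_{2,2}) &
-R_{2,1}R_{2,2}+\wti w^{\,\prime}(z,b)-e^{i\varphi}R_{2,2}\wti w^{\,\prime}(z,a).
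\end{array}
\]
Then $\sigma(z)\neq0$, and
\begin{equation} \label{5.7}
M_T^{Do}(z)=M_{T_{0,0}}^{Do}(z)+\frac{i-z}{\sigma(z)}\,(w(\ol z),\dott)
\sum_{\ell=1}^2\big[W^{Kr}(z)\xi\big]_\ell\,v_\ell\Big|_{\cN_i}.
\end{equation}
\end{theorem}

\begin{proof}
Write the boundary conditions of $T$ as $Ug=0$, where
\[
Ug=A\begin{pmatrix}\wti g(b)\\ \wti g(a)\end{pmatrix}
+B\begin{pmatrix}\wti g^{\,\prime}(b)\\ -\wti g^{\,\prime}(a)\end{pmatrix},
\quad A,B\in\bbC^{2\times2},
\]
and apply Theorem \ref{t3.1} with $y=u(z)$. Then $Uy=\Delta(z):=A+BL(z)$ is invertible and $Uv=\Delta(i)C$. Since $C$ is real, \eqref{5.1} gives $\cW=W^{Kr}(z)$. So $M_T^{Do}(z)$ has the matrix
\begin{equation} \label{5.8}
-iI-W^{Kr}(z)\Delta(z)^{-1}\Delta(i)C.
\end{equation}
Now $\Delta(i)=\Delta(z)+B[L(i)-L(z)]$, and by \eqref{5.1} the $(j,k)$ entry of $[L(i)-L(z)]C$ is $(z-i)(u_j(\ol z),v_k)$. Hence \eqref{5.8} equals
\begin{equation} \label{5.9}
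-iI-W^0(z)+(i-z)\,W^{Kr}(z)\,\Delta(z)^{-1}B\,\big((u_j(\ol z),v_k)\big)_{j,k=1}^2.
\end{equation}
It remains to read off $\Delta(z)^{-1}B$.

In $(i)$, take $A=I$ and $B=0$.

In $(ii)$, solving \eqref{2.3}, \eqref{2.4}, or \eqref{2.5}, for $\wti g^{\,\prime}(a)$ and $\wti g^{\,\prime}(b)$ (using $\det R=1$) gives $A=\Theta$ and $B=I$. Thus $\Delta(z)=K(z)^\top$, and \eqref{5.9} is the matrix of \eqref{5.6}.

In $(iii)$, take for $Ug$, respectively,
\begin{gather*}
\begin{pmatrix}-\cot(\alpha)\wti g(a)-\wti g^{\,\prime}(a)\\ \wti g(b)\end{pmatrix},\qquad
\begin{pmatrix}\cot(\beta)\wti g(b)+\wti g^{\,\prime}(b)\\ \wti g(a)\end{pmatrix},\\
\begin{pmatrix}-R_{2,1}R_{2,2}\wti g(b)+\wti g^{\,\prime}(b)-e^{i\varphi}R_{2,2}\wti g^{\,\prime}(a)\\
\wti g(a)-e^{-i\varphi}R_{2,2}\wti g(b)\end{pmatrix}.
\end{gather*}
The last choice is equivalent to \eqref{2.5} because $R_{1,1}R_{2,2}=1$. With $e_1=(1,0)^\top$, in all three cases $B=e_1\xi^*$ and $\Delta(z)\xi=Uw(z)=\sigma(z)e_1$. Therefore $\sigma(z)\neq0$ and $\Delta(z)^{-1}B=\xi\xi^*/\sigma(z)$. Since $\sum_j\ol{\xi_j}\,(u_j(\ol z),\dott)=(w(\ol z),\dott)$, \eqref{5.9} is the matrix of \eqref{5.7}.
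\end{proof}

\begin{remark} \label{r5.3}
Items $(i)$, $(ii)$, $(iii)$ are Theorems 6.1, 6.2, 6.3 of \cite{GLNPS}. Indeed, \eqref{5.2} is the basis used there, $K$ is the matrix $K_{\alpha,\beta}$ or $K_{\varphi,R}$, and in the last row of the table $w$ and $\sigma$ are $u_{\varphi,R}$ and $k_{\varphi,R}$. Written out, \eqref{5.3} reads
\begin{align*}
D(z)&=\begin{pmatrix}
\wti u_1^{\,\prime}(z,b)-\wti u_1^{\,\prime}(-i,b) & \wti u_2^{\,\prime}(z,b)+\wti u_1^{\,\prime}(-i,a)\\[1mm]
-\wti u_1^{\,\prime}(z,a)-\wti u_2^{\,\prime}(-i,b) & \wti u_2^{\,\prime}(-i,a)-\wti u_2^{\,\prime}(z,a)
\end{pmatrix},\\[1mm]
W^{Kr}&=\begin{pmatrix}
c_1D_{1,1} & c_1D_{1,2}\\
c_2[D_{2,1}-\kappa D_{1,1}] & c_2[D_{2,2}-\kappa D_{1,2}]
\end{pmatrix},\\[1mm]
W^0&=\begin{pmatrix}
c_1^2D_{1,1} & c_1c_2[D_{1,2}-\kappa D_{1,1}]\\
c_1c_2[D_{2,1}-\kappa D_{1,1}] & c_2^2[D_{2,2}-\kappa(D_{1,2}+D_{2,1})+\kappa^2D_{1,1}]
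\end{pmatrix}.
\end{align*}
These are the eight expressions $W^{Kr}_{\ell,k}$ and $W_{j,k}$ listed in \cite[Sect.~6]{GLNPS}. \hfill$\diamond$
\end{remark}

\section{A Half-Line Example} \label{s6}

We close by testing the normalization in \eqref{4.4} against the spectral theorem.

\begin{example} \label{e6.1}
Let $\tau=-d^2/dx^2$ on $(0,\infty)$, with the ordinary boundary values at $0$. Then $\psi(z,x)=e^{m(z)x}$, where $m(z)=iz^{1/2}$ and $\Im z^{1/2}>0$, so $m(\pm i)=(-1\pm i)/\sqrt2$. Identifying operators in $\cN_i$ with scalars, Theorem \ref{t4.2} gives the familiar Dirichlet and Neumann functions
\[
M_{T_0}^{Do}(z)=1+\sqrt2\,m(z),\qquad M_{T_{\pi/2}}^{Do}(z)=-1-\frac{\sqrt2}{m(z)}.
\]
Without the factor $1/\Im m(i)$, \eqref{4.4} would give for $\alpha=\pi/2$ the function
\[
(\sqrt2-1)(m(z)-1)-\frac{1}{m(z)},
\]
which is unbounded on $\{it\,|\,t\geq1\}$. This is impossible. The unit vector $v_1=\psi(i)/\|\psi(i)\|$ lies in the form domain $H^1((0,\infty))$ of $T_{\pi/2}\geq0$, so its spectral measure $\mu$ satisfies $\int\lambda\,d\mu(\lambda)=\|v_1'\|^2=1$. By \eqref{1.1},
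\[
\big|M_{T_{\pi/2}}^{Do}(it)\big|=\bigg|\int_{[0,\infty)}\frac{1+it\lambda}{\lambda-it}\,d\mu(\lambda)\bigg|
\leq\int_{[0,\infty)}(1+\lambda)\,d\mu(\lambda)=2,\quad t\geq1.
\]
\end{example}

\end{document}
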